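\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{One rule can be enough: a complete classification of the group structure that determines social-impact dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A process driven by group interactions registers only part of the group structure. For binary agents that respond to the fraction of disagreeing members of a random group, Cozzo showed that this part is a hierarchy $\Pi_q$ of size-weighted moments, provided the rules considered span all polynomial degrees up to $q$. We determine what is registered by any class of rules that treat group members symmetrically, on any state space. The answer is a decreasing chain of spaces of functions of the group size. It gives the minimal sufficient statistic in independent coordinates, its dimension, and an exact test for when one class reveals more than another. For rules of degree at most $q$ and at least $2q+2$ agents, $\Pi_q$ is minimal if and only if, for each $k\le q$, some rule depends jointly on all members of a group of size $k$. The $q$-voter rule passes this test on its own. Its flip rates also control those of every other rule of degree at most $q$, with a constant that is independent of the population and of the group sizes. Finally, we determine up to constant factors how many bits of structure are needed to fix polynomial flip rates to any given small accuracy.
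\end{abstract}

\section{Introduction}

People change their minds in meetings, households and other groups, and hypergraphs are the usual way to record who belongs to which group~\cite{battiston,bick}. Group interactions can alter the onset of contagion~\cite{iacopini} and the outcome of consensus formation~\cite{neuhauser2020}. Yet different hypergraphs can drive exactly the same process. This limits what observation can reveal, and it also allows a model to omit part of the structure.

Several recent works examine how much can be omitted. Peixoto et al.~\cite{peixoto} stress that a graph with multivariate node functions reproduces any such dynamics, and Llabr\'es et al.~\cite{llabres} rewrite voter-type models on hypergraphs as pairwise copying with state-dependent weights. Neuh\"auser et al.~\cite{neuhauser} and Rommens et al.~\cite{rommens} attach an interaction order to the dynamics itself. P\'erez-Reche~\cite{perezreche} and Arenas et al.~\cite{arenas} argue that a reduction must be judged against a stated target. Muslim~\cite{muslim} finds the moments of the group size that enter well-mixed epidemics, and Mouyebe and Bloch~\cite{mouyebe} find the co-membership tensors that enter pattern formation near onset.

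The closest result to ours is due to Cozzo~\cite{cozzo}. In his setting an agent draws a group at random and flips with probability $f(\phi)$, where $\phi$ is the fraction of members that disagree with it. He defines a hierarchy $\Pi_q$ of structural moments and proves that it is minimal sufficient for a class of polynomials $f=\sum_{m\le q}c_m\phi^m$ whenever the vectors $(c_1,\dots,c_q)$ span $\R^q$. He also proves that the class of all response functions determines the group law completely. The first statement needs at least $q$ different rules acting on one structure, whereas a given system usually follows one. For a single rule he identifies the minimal statistic as the list of multilinear coefficients of the flip rate, without determining how much of the structure that list contains. Non-binary states and the description length of $\Pi_q$ are left as open questions.

We solve the identification problem for every class of symmetric rules on every state space (Theorem~\ref{thm:class}). The spanning hypothesis is then replaced by a condition that is both necessary and sufficient, and that almost every single polynomial rule satisfies (Theorem~\ref{thm:criterion}). Likewise, a single threshold rule reveals as much as all response functions together (Corollary~\ref{cor:single}). For binary polynomial rules we prove that identification is stable uniformly in the size of the system (Theorem~\ref{thm:stable}), and we obtain matching upper and lower bounds on the worst-case description length (Theorem~\ref{thm:bits}).

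\section{Structural moments with general size weights}\label{sec:moments}

We use the model of Ref.~\cite{cozzo}. There are $N$ agents. At each update, agent $i$ draws a nonempty group $G$ of other agents from a law $Q_i$ that does not depend on their states. The laws $Q_i$ form the \emph{mechanism}. An undirected hypergraph defines a mechanism by letting $i$ choose an incident hyperedge uniformly and removing $i$ from it.

The problem separates over agents, so we fix $i$ and drop it from the notation. Let $U$ be the set of the other $n=N-1$ agents, and put $D=|G|$ and $X_J=\mathbf 1\{J\subseteq G\}$. The structural moments of Ref.~\cite{cozzo} are
\begin{equation}
M^{(k,m)}(J)=\E_Q\big[X_J D^{-m}\big],\quad |J|=k,\qquad
\Pi_q=\{M^{(k,m)}(J):1\le k\le m\le q\}.
\end{equation}

We need other functions of the size as well. A \emph{weight} is a real function $w$ on the positive integers. For $J\subseteq U$ define
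\begin{equation}
\chi_{J,w}(G)=X_J\,\frac{w(D)}{\binom{D}{|J|}},\qquad M_w(J)=\E_Q[\chi_{J,w}],
\end{equation}
with $\chi_{J,w}(G)=0$ when $J\not\subseteq G$. The weight $w(d)=\binom dk d^{-m}$ gives $M_w(J)=M^{(k,m)}(J)$ for $|J|=k$. The binomial normalization makes the weight invariant under summation over members.

\begin{lemma}[Summing out members]\label{lem:sum}
If $w(d)=0$ for $d<r$ and $|I|=k\le r$, then
\begin{equation}
\sum_{J\supseteq I,\ |J|=r}\chi_{J,w}=\binom rk\chi_{I,w}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides vanish unless $I\subseteq G$ and $D\ge r$. In that case the left side is $\binom{D-k}{r-k}w(D)/\binom Dr$, and $\binom Dr\binom rk=\binom Dk\binom{D-k}{r-k}$.
\end{proof}

Moments of different orders are therefore not independent. Discrete harmonics remove the redundancy. Let $H_k$ be the space of real functions $h$ on the $k$-subsets of $U$ such that $\sum_{J\supset I}h(J)=0$ for every $(k-1)$-subset $I$, with $H_0=\R$. Extend $h$ to all subsets by
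\[
h^{\uparrow}(G)=\sum_{J\subseteq G,\ |J|=k}h(J).
\]
The following facts are classical~\cite{delsarte,filmus,filmusmossel}. We set $\binom n{-1}=0$.

\begin{lemma}[Harmonic decomposition]\label{lem:harm}
For $0\le k\le n/2$, the space $H_k$ has dimension $\binom nk-\binom n{k-1}>0$, and for $h\in H_k$ the function $h^\uparrow(G)$ vanishes unless $k\le|G|\le n-k$. For $0\le d\le n$, every function on the $d$-subsets of $U$ can be written uniquely as $\sum_{k\le\min(d,n-d)}h_k^\uparrow$ with $h_k\in H_k$.
\end{lemma}

\section{Symmetric group dynamics}

\subsection{Responses}

Let the agents take states in an arbitrary set $\Omega$. A \emph{rule} is a sequence $F=(F_d)_{d\ge1}$ of symmetric functions $F_d:\Omega^d\to\R$. Its \emph{response} to a configuration $x\in\Omega^U$ is
\begin{equation}
R^F_Q(x)=\E_Q\big[F_D(x_G)\big].
\end{equation}

In the binary social-impact model, $x_j\in\{0,1\}$ indicates disagreement with the focal agent and $F_d(x)=f(d^{-1}\sum_jx_j)$. The response is then the flip probability, which we write as $R^f_Q(A)$, where $A$ is the set of disagreeing agents. For fixed positive update rates, two mechanisms have the same Markov generator exactly when their responses agree for every agent.

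Other models correspond to classes of rules. A multi-state jump process contributes one rule for each pair of distinct initial and final states of the focal agent. A flow $\dot x_i=\E_{Q_i}[\Phi_D(x_i;x_G)]$ contributes one rule for each value of $x_i$ and each component of $\Phi$. Equal responses then mean equal generators or equal vector fields.

\subsection{Size profiles}

Choose a reference state $o\in\Omega$. For $0\le r\le d$ and $y\in\Omega^r$, let
\begin{equation}\label{eq:delta}
\delta^F_{r,d}(y)=\sum_{L\subseteq\{1,\dots,r\}}(-1)^{r-|L|}F_d(y_L,o,\dots,o).
\end{equation}
The weight $d\mapsto\binom dr\delta^F_{r,d}(y)$, taken to be zero for $d<r$, is called a \emph{profile of order $r$} of $F$. It records how the joint effect of $r$ members varies with the size of their group.

\begin{lemma}\label{lem:mobius}
The functions $G\mapsto F_{|G|}(x_G)$ with $x\in\Omega^U$ span the same space as the functions $\chi_{J,w}$ in which $w$ is a profile of $F$ of order $|J|$.
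\end{lemma}

\begin{proof}
Let $x^L$ agree with $x$ on $L$ and equal $o$ elsewhere. Then
\[
X_J\,\delta^F_{|J|,|G|}(x_J)=\sum_{L\subseteq J}(-1)^{|J|-|L|}F_{|G|}(x^L_G).
\]
For $J\subseteq G$ this is Eq.~\eqref{eq:delta}; otherwise the terms on the right cancel in pairs and the left side is read as zero. The left side is $\chi_{J,w}(G)$ for the profile with $y=x_J$. M\"obius inversion gives $F_{|G|}(x_G)=\sum_{J\subseteq U}X_J\delta^F_{|J|,|G|}(x_J)$, which proves the other inclusion.
\end{proof}

For a binary response function $f$ and $o=0$, only $y=(1,\dots,1)$ contributes. There is then one profile of each order,
\begin{equation}\label{eq:binary}
w_{f,r}(d)=\binom dr\Delta^r_{1/d}f(0),\qquad
\Delta^r_hf(0)=\sum_{j=0}^r(-1)^{r-j}\binom rjf(jh),
\end{equation}
and Lemma~\ref{lem:mobius} reduces to the multilinear expansion of Ref.~\cite{cozzo}:
\begin{equation}\label{eq:multilinear}
R^f_Q(A)=\sum_{J\subseteq A}K^f_Q(J),\qquad K^f_Q(J)=M_{w_{f,|J|}}(J).
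\end{equation}

\begin{definition}
The \emph{chain} of a class $\Fc$ of rules is the sequence $W_0\supseteq W_1\supseteq\cdots$ in which $W_k=W_k(\Fc)$ is spanned by the profiles of order at least $k$ of the rules in $\Fc$, together with the constant weight $1$ when $k=0$. A size $k\ge1$ is \emph{irreducible} for $\Fc$ if, for some $F\in\Fc$, the function $F_k$ is not a sum of functions that each omit one of its $k$ arguments. Otherwise it is \emph{reducible}.
\end{definition}

The alternating sum $\delta^F_{k,k}$ annihilates every function that omits an argument. Conversely, if $\delta^F_{k,k}\equiv0$, M\"obius inversion writes $F_k$ as a sum of such functions. Hence $k$ is irreducible exactly when some profile of order $k$ is nonzero at $d=k$. For binary response functions, this means that $\Delta^k_{1/k}f(0)\ne0$ for some $f\in\Fc$.

\subsection{Polynomial rules}

For $q\ge1$, a rule has \emph{degree at most $q$} if there is a function $\psi:\Omega^q\to\R$ such that
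\begin{equation}\label{eq:poly}
F_d(x)=d^{-q}\sum_{j_1,\dots,j_q=1}^d\psi(x_{j_1},\dots,x_{j_q})\qquad\text{for all }d.
\end{equation}
For finite $\Omega$, these are the polynomials of degree at most $q$ in the fractions of members in each state. For $\Omega=\R$, they include the polynomials of degree at most $q$ in the group mean. In the binary case, $f=\sum_{m\le q}c_m\phi^m$ has
\begin{equation}\label{eq:stirling}
\Delta^k_{1/d}f(0)=k!\sum_{m=k}^qc_mS(m,k)\,d^{-m},
\end{equation}
where the Stirling numbers $S(m,k)$ are positive for $1\le k\le m$.

For $1\le k\le q$, let $P_k$ be the space of weights $d^{-q}u(d)$, where $u$ is a polynomial of degree at most $q$ that vanishes at $0,\dots,k-1$. It has dimension $q-k+1$, with basis $\binom dkd^{-m}$, $k\le m\le q$. Thus $\Pi_q$ carries the same information as the moments $M_w(J)$ with $1\le|J|\le q$ and $w\in P_{|J|}$.

\begin{lemma}\label{lem:poly}
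For a class of rules of degree at most $q$, one has $W_0\subseteq P_1$, $W_k\subseteq P_k$ for $1\le k\le q$, and $W_k=0$ for $k>q$.
\end{lemma}

\begin{proof}
Insert Eq.~\eqref{eq:poly} into Eq.~\eqref{eq:delta}. A tuple $(j_1,\dots,j_q)$ cancels in the alternating sum unless it contains each of $1,\dots,r$. In particular, profiles of order $r>q$ vanish. A surviving tuple has at most $q-r$ entries larger than $r$. Each such entry has $d-r$ possible values, all giving the same summand. So $d^q\delta^F_{r,d}(y)$ is a polynomial in $d$ of degree at most $q-r$, and profiles of order $1\le r\le q$ lie in $P_r$. Profiles of order zero are constant and lie in $P_1$. The spaces $P_k$ decrease with $k$, so the claim follows.
\end{proof}

\section{Identifiability and minimal sufficiency}

\subsection{Dynamical equivalence}

\begin{definition}
Two mechanisms are \emph{equivalent} for $\Fc$, written $Q\sim_\Fc Q'$, if $R^F_Q=R^F_{Q'}$ for all $F\in\Fc$. As in Ref.~\cite{cozzo}, a statistic $\Pi$ is \emph{sufficient} if $\Pi(Q)=\Pi(Q')$ implies $Q\sim_\Fc Q'$, and \emph{minimal sufficient} if the converse holds too.
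\end{definition}

Two examples show why the number of rules is not what decides identifiability.

\begin{example}[One rule determines the hierarchy]\label{ex:voter}
For the $q$-voter rule $f=\phi^q$~\cite{qvoter}, Eqs.~\eqref{eq:multilinear} and~\eqref{eq:stirling} give $K^f_Q(J)=k!\,S(q,k)M^{(k,q)}(J)$ for $|J|=k$. The flip rates therefore determine all moments with $m=q$. When $J\subseteq G$ we have $D=k+\sum_{j\notin J}X_{\{j\}}$, and so
\[
M^{(k,m)}(J)=k\,M^{(k,m+1)}(J)+\sum_{j\in U\setminus J}M^{(k+1,m+1)}(J\cup\{j\}).
\]
Descending in $m$ recovers all of $\Pi_q$.
\end{example}

\begin{example}[A reducible size hides structure]\label{ex:cross}
Let $k\ge1$ and $N\ge2k+2$. Take $k+1$ disjoint pairs of nodes $\{u_t,v_t\}$, $0\le t\le k$. A transversal contains one node of each pair, and its parity is that of its number of $v$-nodes. Form one hypergraph from the even transversals and another from the odd ones. In both, join each remaining node to $u_0$ by an ordinary edge.

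Every node $i$ has the same hyperdegree $\kappa_i$ in the two hypergraphs. The nodes outside the pairs have the same group law in both. For a node in a pair, the two responses differ by
\[
\pm\kappa_i^{-1}\sum_T(-1)^{\#\{t\,:\,v_t\in T\}}F_k(x_T),
\]
where $T$ runs over the transversals of the other $k$ pairs. This sum annihilates any function that omits an argument. The hypergraphs are therefore equivalent for every class for which $k$ is reducible. Their moments differ, since at node $u_0$ the moment $M^{(k,k)}(\{u_1,\dots,u_k\})$ is positive in the first and zero in the second.

The construction is a standard trade of design theory~\cite{graver}. For $k=2$ and $N=6$ it is the octahedral pair used in Ref.~\cite{cozzo}.
\end{example}

\subsection{Classification of the visible structure}

Fix a nonempty set $\Dc\subseteq\{1,\dots,n\}$ of admissible sizes and consider all mechanisms with sizes in $\Dc$. Unless stated otherwise, all sizes are admissible. Put
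\[
\Dc_k=\{d\in\Dc:k\le d\le n-k\},
\]
and let $\overline W_k(\Fc)$ be the space of restrictions to $\Dc_k$ of the weights in $W_k(\Fc)$.

\begin{theorem}[Classification]\label{thm:class}
Let $\Fc$ be any class of rules on any state space.
\begin{enumerate}
\item[(a)] The family of moments $M_w(J)$ with $J\subseteq U$ and $w\in W_{|J|}(\Fc)$ is minimal sufficient.
\item[(b)] For each $0\le k\le n/2$, let $h$ run over a basis of $H_k$ and $w$ over a basis of $\overline W_k(\Fc)$. The numbers $\sum_{|J|=k}h(J)M_w(J)$ are minimal sufficient, and normalization is the only affine relation among them. Their range is a polytope of dimension
\begin{equation}\label{eq:dim}
\Gamma(\Fc)=\sum_{0\le k\le n/2}\left[\binom nk-\binom n{k-1}\right]\dim\overline W_k(\Fc)-1 .
\end{equation}
No continuous sufficient statistic has fewer than $\Gamma(\Fc)$ real components.
\item[(c)] Let $\Fc'$ be another class, possibly on another state space. Equivalence for $\Fc$ implies equivalence for $\Fc'$ if and only if $\overline W_k(\Fc')\subseteq\overline W_k(\Fc)$ for all $0\le k\le n/2$.
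\item[(d)] Let $W_0\supseteq W_1\supseteq\cdots$ be any spaces of functions on $\{1,\dots,n\}$ such that $1\in W_0$ and the members of $W_k$ vanish for $d<k$. On $\{1,\dots,n\}$, they form the chain of some class of binary rules with values in $[0,1]$.
\end{enumerate}
\end{theorem}

Parts (c) and (d) together list all the equivalence relations that symmetric rules can induce on mechanisms.

\begin{proof}
Let $\Gc$ be the set of admissible groups. Let $\Vc(\Fc)\subseteq\R^\Gc$ be spanned by the constant $1$ and the functions $G\mapsto F_{|G|}(x_G)$, for $F\in\Fc$ and $x\in\Omega^U$. Then $Q\sim_\Fc Q'$ if and only if $Q-Q'$ is orthogonal to $\Vc(\Fc)$. Hence the expectations of any spanning family of $\Vc(\Fc)$ are minimal sufficient.

(a) By Lemma~\ref{lem:mobius}, $\Vc(\Fc)$ is spanned by $\chi_{\emptyset,1}$ and the $\chi_{J,w}$ with $w$ a profile of order $|J|$. By Lemma~\ref{lem:sum}, it also contains $\chi_{I,w}$ whenever $w$ is a profile of order at least $|I|$. Therefore
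\begin{equation}\label{eq:span}
\Vc(\Fc)=\operatorname{span}\{\chi_{J,w}:w\in W_{|J|}(\Fc)\}.
\end{equation}

(b) For $h\in H_k$, put $[h,w]=\sum_{|J|=k}h(J)\chi_{J,w}$. At a group of size $d\ge k$, this function equals $w(d)h^\uparrow(G)/\binom dk$. By Lemma~\ref{lem:harm}, it depends only on the restriction of $w$ to $\Dc_k$. Applying that lemma to each size separately shows that $h\otimes w\mapsto[h,w]$ defines an isomorphism from $\bigoplus_{k\le n/2}H_k\otimes\R^{\Dc_k}$ onto $\R^\Gc$. We claim that under this isomorphism
\begin{equation}\label{eq:decomp}
\Vc(\Fc)=\bigoplus_{k\le n/2}H_k\otimes\overline W_k(\Fc).
\end{equation}

The right side is contained in the left by Eq.~\eqref{eq:span}. For the reverse inclusion, take $|J_0|=r$ and $w\in W_r$. Write the indicator of $J_0$, as a function on $r$-subsets, in the form $\sum_{k\le\min(r,n-r)}h_k^\uparrow$. Lemma~\ref{lem:sum} gives
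\[
\chi_{J_0,w}=\sum_k\sum_{|I|=k}h_k(I)\sum_{J\supseteq I,\ |J|=r}\chi_{J,w}=\sum_k\binom rk[h_k,w].
\]
Since $w\in W_r\subseteq W_k$ for $k\le r$, the claim follows.

The numbers in (b) are thus the expectations of a basis of $\Vc(\Fc)$. This space contains the constants, so the image of the simplex of mechanisms has dimension $\dim\Vc(\Fc)-1=\Gamma(\Fc)$. Choose an affine slice of that dimension through an interior point of the simplex, on which these expectations are injective. A sufficient statistic is injective on an open subset of the slice. If it is continuous, invariance of domain forces it to have at least $\Gamma(\Fc)$ components.

(c) A vector orthogonal to $\Vc(\Fc)$ has sum zero, so it is a multiple of a difference of two mechanisms. Hence $\sim_\Fc$ implies $\sim_{\Fc'}$ if and only if $\Vc(\Fc')\subseteq\Vc(\Fc)$. Now use Eq.~\eqref{eq:decomp} and the fact that every $H_k$ with $k\le n/2$ is nonzero.

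(d) For each $r$ and each $w\in W_r$, define
\[
F_d(x)=\frac12+\lambda\,w(d)\binom{\sum_jx_j}{r}\Big/\binom dr\qquad(r\le d\le n),
\]
and $F_d=\frac12$ for other $d$. For small $\lambda>0$ the values lie in $[0,1]$. Since $\binom{\sum_jx_j}{r}=\sum_{|J|=r}\prod_{j\in J}x_j$, the second term has the single profile $\lambda w$, of order $r$. The first term only adds a constant to the profile of order zero. The class of all these rules has the required chain.
\end{proof}

\begin{remark}[Reference state]\label{rem:reference}
The profiles depend on $o$, but $\Vc(\Fc)$ does not. By Eq.~\eqref{eq:decomp}, the spaces $\overline W_k$ are therefore independent of $o$. No state needs to be privileged, even when $\Omega$ is continuous.
\end{remark}

\begin{remark}[Mean-field reading]
Suppose that each member of a group of size $d$ disagrees independently with probability $z$. The mean flip probability is then the Bernstein polynomial $B_df(z)=\sum_rw_{f,r}(d)z^r$. For a single $f$ and $k\ge1$, equality of row and column rank shows that $\dim\overline W_k$ is the dimension of the span of the derivatives $(B_df)^{(k)}$, $d\in\Dc_k$. The mean-field curves thus decide exactly which microscopic structure is identifiable.
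\end{remark}

\subsection{When the moment hierarchy is necessary}

\begin{theorem}[Exact criterion]\label{thm:criterion}
Let $\Fc$ be a class of rules of degree at most $q$, on any state space. Then $\Pi_q$ is sufficient.
\begin{enumerate}
\item[(a)] If the sizes $1,\dots,q$ are irreducible, then $W_k=P_k$ for $1\le k\le q$, and $\Pi_q$ is minimal sufficient for every $N$.
\item[(b)] If some size $k\le q$ is reducible and $N\ge2k+2$, then $\Pi_q$ is not minimal sufficient, even among mechanisms defined by simple undirected hypergraphs.
\end{enumerate}
In particular, for binary polynomial rules and $N\ge2q+2$, the hierarchy $\Pi_q$ is minimal sufficient if and only if
\begin{equation}\label{eq:criterion}
\text{for each }k=1,\dots,q\text{ there is }f\in\Fc\text{ with }\Delta^k_{1/k}f(0)\neq0 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:poly}, $\Pi_q$ determines the moments of Theorem~\ref{thm:class}(a) with $J\ne\emptyset$. It determines those with $J=\emptyset$ because $W_0\subseteq P_1$ and $M_w(\emptyset)=\sum_jM_w(\{j\})$. Hence it is sufficient.

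(a) For each $1\le r\le q$, choose a profile $w_r$ of order $r$ with $w_r(r)\ne0$. Since $w_r$ vanishes below $r$, the weights $w_k,\dots,w_q\in W_k$ are linearly independent. As $W_k\subseteq P_k$ and $\dim P_k=q-k+1$, the two spaces coincide. The minimal statistic of Theorem~\ref{thm:class}(a) therefore contains $\Pi_q$.

(b) Use the hypergraphs of Example~\ref{ex:cross}.
\end{proof}

By Eq.~\eqref{eq:stirling}, each $\Delta^k_{1/k}f(0)$ with $k\le q$ is a nonzero linear functional of $(c_1,\dots,c_q)$. A spanning class therefore satisfies~\eqref{eq:criterion}, which recovers the main theorem of Ref.~\cite{cozzo}. So does every single polynomial outside the union of $q$ hyperplanes.

In case (a) with $n\ge2q$, restriction to $\Dc_k$ is injective on $W_k$, since a polynomial of degree at most $q$ cannot vanish at all of $0,\dots,q$ unless it is zero. Thus $\dim\overline W_k=q-k+1$ for $1\le k\le q$, and $\dim\overline W_0=q$. Equation~\eqref{eq:dim} then gives the number of independent parameters in $\Pi_q$:
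\begin{equation}\label{eq:count}
\Gamma=\sum_{k=1}^q\binom nk-1 .
\end{equation}

The same triangular argument applies without a bound on the degree.

\begin{proposition}\label{prop:full}
If every size in $\Dc$ is irreducible for $\Fc$, then equivalent mechanisms with sizes in $\Dc$ are equal.
\end{proposition}

\begin{proof}
For each $d\in\Dc_k$, the space $W_k$ contains a weight that vanishes below $d$ but not at $d$. Hence $\overline W_k=\R^{\Dc_k}$, and Eq.~\eqref{eq:decomp} gives $\Vc(\Fc)=\R^\Gc$.
\end{proof}

\begin{corollary}[Single rules]\label{cor:single}
For each of the following rules, taken alone, the stated statistic is minimal sufficient.
\begin{enumerate}
\item[(a)] A binary polynomial rule of degree $q\ge1$ with $c_1,\dots,c_q\ge0$: the hierarchy $\Pi_q$.
\item[(b)] The threshold rule $\mathbf 1\{\phi\ge\theta\}$ with $0<\theta\le1$, or the rule $\phi^\alpha$ with non-integer $\alpha>0$: the mechanism $Q$ itself.
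\item[(c)] The majority rule, with flip probability $\frac12$ at a tie: the law $Q^{\rm odd}$ obtained by deleting one uniformly chosen member from each group of even size.
\item[(d)] The rule $F_d(x)=g(d^{-1}\sum_jx_j)$ on $\Omega=\R$, with $g$ continuous and nonconstant: $\Pi_q$ if $g$ is a polynomial of degree $q$, and $Q$ itself if $g$ is not a polynomial.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Equation~\eqref{eq:stirling} is positive for $1\le k\le q$, so Theorem~\ref{thm:criterion}(a) applies.

(b) Let $t=\lceil\theta k\rceil$. The threshold rule has $\Delta^k_{1/k}f(0)=(-1)^{k-t}\binom{k-1}{t-1}\ne0$. For the power rule, $k^\alpha\Delta^k_{1/k}f(0)=\sum_{j=1}^k(-1)^{k-j}\binom kjj^\alpha$. As a function of $\alpha$, this is a sum of $k$ distinct exponentials and has at most $k-1$ real zeros. These are $\alpha=1,\dots,k-1$. In both cases all sizes are irreducible, and Proposition~\ref{prop:full} applies.

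(c) In a group of even size, deleting a random member preserves a strict majority and resolves a tie either way with probability $\frac12$. So $Q$ and $Q^{\rm odd}$ have the same response. On odd sizes the rule is a threshold rule, and Proposition~\ref{prop:full} applies with $\Dc$ the set of odd sizes.

(d) If $k$ is reducible, all mixed differences $\Delta_{h_1}\cdots\Delta_{h_k}g$ vanish identically. By Fr\'echet's theorem~\cite{frechet}, a continuous function with this property is a polynomial of degree less than $k$. Apply Theorem~\ref{thm:criterion}(a) or Proposition~\ref{prop:full}.
\end{proof}

Reducible sizes do occur in common models. If $f(\phi)+f(1-\phi)=1$, the substitution $j\mapsto k-j$ in Eq.~\eqref{eq:binary} gives $\Delta^k_{1/k}f(0)=0$ for every even $k\ge2$. No class of such rules, however large, determines $\Pi_2$ when $N\ge6$. Theorem~\ref{thm:class} identifies what they determine instead.

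\begin{example}[Majority of three samples]
Let $f=3\phi^2-2\phi^3$ and $u(d)=(d-1)(d-2)/d^2$. The nonzero profiles are $w_{f,1}=1-u$, $w_{f,2}=3u$ and $w_{f,3}=-2u$. Hence $W_3=W_2=\operatorname{span}\{u\}$ and $W_1=W_0=\operatorname{span}\{1,u\}$. By Lemma~\ref{lem:sum}, all moments with weight $u$ follow from those with $|J|=3$, which equal $6M^{(3,3)}(J)$. The minimal statistic is therefore the pair $(M^{(1,1)},M^{(3,3)})$. For $n\ge6$ its dimension is $\binom n3+n-1$, which is $\binom n2$ less than that of $\Pi_3$.
\end{example}

\subsection{Stability}

Exact identification would be of little use if errors grew with the size of the system. For binary polynomial rules they do not. Let $\Fc_q$ be the class of polynomials of degree at most $q$ that map $[0,1]$ into itself. For $\Fc\subseteq\Fc_q$, define
\begin{equation}
\rho_\Fc(Q,Q')=\sup_{f\in\Fc}\ \max_{A\subseteq U}\big|R^f_Q(A)-R^f_{Q'}(A)\big| .
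\end{equation}

\begin{theorem}[Stability]\label{thm:stable}
Let $\Fc\subseteq\Fc_q$ satisfy~\eqref{eq:criterion}. There is a constant $C$, depending only on $\Fc$ and $q$, such that for all $N$ and all mechanisms $Q,Q'$,
\[
\rho_{\Fc_q}(Q,Q')\le C\rho_\Fc(Q,Q').
\]
\end{theorem}

\begin{proof}
Put $\eta=\rho_\Fc(Q,Q')$. Let $\mu_w(J)$ be the difference between the values of $M_w(J)$ under $Q$ and $Q'$, and set
\[
T_{k,w}(A)=\sum_{I\subseteq A,\ |I|=k}\mu_w(I).
\]
Fix $f\in\Fc$ and $A\subseteq U$. Form a random set $B$ by including each member of $A$ with probability $u$ and each member of $U\setminus A$ with probability $v$, independently. By Eq.~\eqref{eq:multilinear}, the mean of $R^f_Q(B)-R^f_{Q'}(B)$ is
\[
\sum_{a+b\le q}\gamma_{a,b}\,u^av^b,\qquad
\gamma_{a,b}=\sum_{|J\cap A|=a,\ |J\setminus A|=b}\mu_{w_{f,a+b}}(J).
\]
This polynomial is bounded by $\eta$ on the unit square. All norms on the polynomials of degree at most $q$ in two variables are equivalent, so $|\gamma_{a,b}|\le C_1\eta$, with $C_1$ depending only on $q$.

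Summing Lemma~\ref{lem:sum} over the $k$-subsets of $A$ gives, for $1\le k\le r\le q$,
\[
\binom rkT_{k,w_{f,r}}(A)=\sum_{a=k}^r\binom ak\gamma_{a,r-a}.
\]
Hence $|T_{k,w_{f,r}}(A)|\le(q+1)C_1\eta$.

By Theorem~\ref{thm:criterion}(a), each weight $w(d)=\binom dkd^{-m}$ with $1\le k\le m\le q$ is a finite linear combination of profiles $w_{f,r}$ with $f\in\Fc$ and $r\ge k$. This is an identity on all positive integers, so its coefficients do not depend on $N$. Thus $|T_{k,w}(A)|\le C_2\eta$ for all these weights.

Finally, let $g\in\Fc_q$. By Eqs.~\eqref{eq:multilinear} and~\eqref{eq:stirling}, $R^g_Q(A)-R^g_{Q'}(A)$ is a combination of these $T_{k,w}(A)$ with coefficients $k!\,S(m,k)c_m$. The coefficients $c_m$ of $g$ are bounded in terms of $q$, again by equivalence of norms.
\end{proof}

\subsection{Scope}

These results concern exact or uniformly approximate responses. They do not bound the length of trajectory needed to estimate the responses.

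They also assume that the rule is known, and this assumption cannot be dropped. Let $f\in\Fc_q$ satisfy~\eqref{eq:criterion} on its own, and let $Q$ give positive probability to every group of at most $q$ members. Take $g\in\Fc_q$ close to $f$, with the same values at $0$ and $1$. Consider the linear equations $K^g_{Q+\nu}(J)=K^f_Q(J)$, $1\le|J|\le q$, for a signed measure $\nu$ on groups of at most $q$ members. They are triangular with diagonal entries $\Delta^k_{1/k}g(0)\ne0$, so they have a small solution. Summing them over $J$ gives $(g(1)-g(0))\sum_G\nu(G)=0$. Since $g(1)\neq g(0)$, the measure $Q+\nu$ is a mechanism, and under $g$ it has the same response as $Q$ has under $f$.

\section{Description length of the dynamics}

Equation~\eqref{eq:count} shows that an exact description takes of order $n^q$ real parameters per agent. To compare descriptions in bits, one must fix an accuracy. Let $\ell_\Fc(\eps)$ be the logarithm of the smallest number of cells into which the mechanisms of one agent can be divided so that $\rho_\Fc\le\eps$ within each cell. This is the worst-case length of the best code, whether it stores moments, hyperedges or anything else.

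We use natural logarithms and put
\[
\Psi(a,b)=\min(a,b)\,\log\!\Big(1+\frac{\max(a,b)}{\min(a,b)}\Big).
\]
The function $\Psi$ is increasing in each argument and homogeneous of degree one. Multiplying its arguments by constants therefore changes it by at most a constant factor.

\begin{theorem}[Description length]\label{thm:bits}
Let $q\ge2$, and let $\Fc\subseteq\Fc_q$ contain a rule $f$ of degree exactly $q$. There are constants $c,C,\eps_0>0$, depending only on $f$, such that for all $n\ge2q$ and $0<\eps\le\eps_0$,
\[
c\,\Psi(n^q,n/\eps^2)\le\ell_\Fc(\eps)\le C\,\Psi(n^q,n/\eps^2).
\]
That is, up to constant factors,
\begin{equation}
\ell_\Fc(\eps)\asymp
\begin{cases}
n\,\eps^{-2}\log(1+\eps^2n^{q-1}),&\eps\ge n^{-(q-1)/2},\\[2pt]
n^q\log(1+\eps^{-2}n^{1-q}),&\eps\le n^{-(q-1)/2}.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Upper bound.} We use Maurey's sampling method~\cite{pisier}. Draw $G$ from $Q$, and then draw $Y_1,\dots,Y_q$ independently and uniformly from $G$. For $g=\sum_mc_m\phi^m\in\Fc_q$,
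\[
R^g_Q(A)=c_0+\sum_{m=1}^qc_m\Pr(Y_1,\dots,Y_m\in A).
\]
Let $\lambda\ge1$ be a bound for $\sum_m|c_m|$ on $\Fc_q$, and put $\eta=\eps/(2\lambda)$. Take $t=\lceil n/\eta^2\rceil$ independent copies of $(Y_1,\dots,Y_q)$. By Hoeffding's inequality, the probability that one of the $q2^n$ events above has empirical frequency farther than $\eta$ from its probability is at most $2q2^ne^{-2n}<1$.

So some multiset of $t$ tuples reproduces all these probabilities to within $\eta$. Use it as the codeword of $Q$. Two mechanisms with the same codeword have $\rho_\Fc\le2\lambda\eta=\eps$. The number of codewords is at most $\binom{n^q+t}{t}$, whose logarithm is at most $3\Psi(n^q,t)$.

\emph{A lower bound on distances.} Let $p=\lfloor n/q\rfloor\ge2$, and take disjoint sets $U_1,\dots,U_q\subseteq U$ of size $p$. Put $T=U_2\times\dots\times U_q$ and $\Lambda=|T|=p^{q-1}\ge2$. Given probability vectors $\pi_j$ on $T$, one for each $j\in U_1$, define a mechanism by $Q(\{j\}\cup\tau)=\pi_j(\tau)/p$. We claim that any two such mechanisms satisfy
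\begin{equation}\label{eq:mixed}
\rho_\Fc(Q,Q')\ge\frac\beta p\sum_{j\in U_1}\|\pi_j-\pi_j'\|_2,\qquad
\beta=\frac{|\Delta^q_{1/q}f(0)|}{2^q3^{q-1}}.
\end{equation}
Here $\beta>0$ by Eq.~\eqref{eq:stirling}, because $f$ has degree $q$.

Assign signs $z_j=\pm1$ to the agents. For $\sigma\in\{\pm1\}^q$, let $A_\sigma=\bigcup_l\{j\in U_l:z_j=\sigma_l\}$. If $G$ has one member in each $U_l$, then
\[
\sum_\sigma\sigma_1\cdots\sigma_q\,f\big(|A_\sigma\cap G|/q\big)=\Delta^q_{1/q}f(0)\prod_{j\in G}z_j .
\]
Sum this identity against $Q-Q'$ to obtain
\[
2^q\rho_\Fc(Q,Q')\ge\frac{|\Delta^q_{1/q}f(0)|}{p}\,\Big|\sum_{j\in U_1}z_jZ_j\Big|,\qquad
Z_j=\sum_{\tau\in T}\big(\pi_j(\tau)-\pi_j'(\tau)\big)\prod_{l\in\tau}z_l .
\]
Following Littlewood~\cite{littlewood}, choose the signs outside $U_1$ uniformly at random, and give each $z_j$ with $j\in U_1$ the sign of $Z_j$. Then $\E Z_j^2=\|\pi_j-\pi_j'\|_2^2$. Bonami's lemma~\cite[Ch.~9]{odonnell} states that a multilinear polynomial $Z$ of degree $q-1$ in independent uniform signs satisfies $\E Z^4\le9^{q-1}(\E Z^2)^2$. H\"older's inequality gives $\E Z^2\le(\E|Z|)^{2/3}(\E Z^4)^{1/3}$. Together they yield $\E|Z_j|\ge3^{-(q-1)}\|\pi_j-\pi_j'\|_2$, which proves Eq.~\eqref{eq:mixed}.

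\emph{A separated family.} Take positive integers $s,b,v$ with $b\ge2$ and $sb\le\Lambda$, and choose $s$ disjoint blocks of size $b$ in $T$. A \emph{letter} is a probability vector on $b$ points whose entries are multiples of $1/v$. There are $\omega=\binom{b+v-1}{v}\ge2$ letters. A word of length $ps$ assigns a letter to each pair formed by an agent $j\in U_1$ and a block. It defines $\pi_j$ by placing the letters of $j$ on their blocks, each with mass $1/s$.

If two words differ at $e_j\le s$ of the positions belonging to $j$, then
\[
\|\pi_j-\pi_j'\|_2\ge\frac{\sqrt{e_j}}{sv}\ge\frac{e_j}{s^{3/2}v}.
\]
By Eq.~\eqref{eq:mixed}, words that differ in at least $ps/4$ positions give mechanisms at distance at least $\beta/(4v\sqrt s)$.

The number of words within Hamming distance $ps/4$ of a given word is at most $[2^{0.82}(\omega-1)^{1/4}]^{ps}$, by the entropy bound on binomial sums. This is at most $\omega^{5ps/6}$: for $\omega=2$ because $0.82<5/6$, and for $\omega\ge3$ because $2^{0.82}<3^{7/12}$. A greedy choice therefore produces at least $\omega^{ps/6}$ words with mutual distances at least $ps/4$.

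\emph{Choice of parameters.} Put $\eps_0=\beta/8$ and $t_0=\lfloor(\eps_0/\eps)^2\rfloor\ge1$. If $v^2s\le t_0$, the mechanisms just constructed are at mutual distance at least $2\eps$. They lie in different cells, so
\[
\ell_\Fc(\eps)\ge\frac{ps}6\log\omega .
\]
If $t_0\le\Lambda/2$, take $s=t_0$, $v=1$ and $b=\lfloor\Lambda/t_0\rfloor$. Then $\omega^2=b^2\ge1+\Lambda/t_0$, and $\ell_\Fc(\eps)\ge p\,\Psi(\Lambda,t_0)/12$.

If $t_0>\Lambda/2$, take $s=\lfloor\Lambda/2\rfloor\ge\Lambda/3$, $b=2$ and $v=\lfloor\sqrt{t_0/s}\rfloor$. Then $\omega=v+1$ and $\omega^3\ge2t_0/s\ge1+t_0/s$. Hence $\ell_\Fc(\eps)\ge p\,\Psi(s,t_0)/18\ge p\,\Psi(\Lambda,t_0)/54$.

In both cases the bound is a constant times $\Psi(p^q,pt_0)$. Since $p\ge n/(2q)$ and $t_0\ge\frac12(\eps_0/\eps)^2$, the theorem follows.
\end{proof}

At any fixed small accuracy, the dynamics costs of order $n\log n$ bits per agent, whatever the degree $q\ge2$ and the group sizes. By comparison, the mechanism has $2^n-2$ free parameters and $\Pi_q$ has of order $n^q$. A code that spends at least one bit on each independent moment can be optimal only when $\eps=O(n^{-(q-1)/2})$. A multiset of sampled $q$-tuples is optimal, up to a constant factor, throughout the range of the theorem.

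\section{Discussion}

The structure that a class of symmetric rules reveals is fixed by its chain $W_0\supseteq W_1\supseteq\cdots$. The index $k$ refers to patterns of co-membership among $k$ agents, and $W_k$ lists the functions of group size with which those patterns can be weighted. The chain is nested because a statistic of $r$ members can be summed to give a statistic of fewer members. This is why one rule can supply what appears to require many.

\paragraph{Structural moments.}
The model, the hierarchy $\Pi_q$, the notion of minimal sufficiency and the binary expansion~\eqref{eq:multilinear} are those of Cozzo~\cite{cozzo}, who also notes that the top differences of threshold and non-integer power rules do not vanish. His necessity proof treats each set $J$ separately, and so needs several rules to separate the powers of $1/D$. Lemma~\ref{lem:sum} links different sets. As Example~\ref{ex:voter} shows, recovering $\Pi_q$ does not require a spanning family of rules, contrary to a remark in the discussion of that paper. Theorems~\ref{thm:class} and~\ref{thm:criterion} also provide the extension to multi-state and continuous variables asked for there.

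\paragraph{Effective order.}
Irreducibility of a size $k$ means that a rule has maximal interaction order on groups of that size, in the sense of Refs.~\cite{neuhauser,rommens}. Those works use mixed differences or additive decompositions to characterize a given dynamics. Theorem~\ref{thm:criterion} shows that the order on the smallest groups decides what can be learned about groups of every size. The harmonic decomposition used in Theorem~\ref{thm:class} is a standard way to block-diagonalize permutation-invariant matrices indexed by subsets~\cite{schrijver}. Our contribution is to identify the blocks with the chain of profiles.

\paragraph{Moment equivalence and visibility.}
In Muslim's well-mixed epidemics~\cite{muslim}, groups of a given size are uniformly distributed. Only the component $k=0$ of Eq.~\eqref{eq:decomp} then varies, and his factorial moments are, up to constants, the expectations of our profiles. The components $k\ge1$ describe what is added when groups have a composition of their own. Mouyebe and Bloch~\cite{mouyebe} study nonlinear functions of the group mean and ask which tensors survive reduction near a bifurcation. Corollary~\ref{cor:single}(d) answers the corresponding question for the full scalar coupling.

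\paragraph{Description length.}
Rommens et al.~\cite{rommens} compare explicit codes for particular structures. Theorem~\ref{thm:bits} instead optimizes over all codes, in the worst case over mechanisms, and answers the description-length question of Ref.~\cite{cozzo} in that sense. Its two regimes resemble those of Sch\"utt's entropy numbers for finite-dimensional balls~\cite{schuett}. For graphs, Carlson et al.~\cite{carlson} proved that preserving all cuts within a factor $1\pm\eps$ takes of order $n\eps^{-2}\log n$ bits when $\eps n^{1/4}\to\infty$. The bound here concerns additive error, and it covers every degree $q\ge2$ and arbitrarily small $\eps$.

\paragraph{Open questions.}
We have not treated group selection that depends on the states or is correlated between agents. For non-polynomial rules, Corollary~\ref{cor:single} gives exact identification, but the analogues of Theorems~\ref{thm:stable} and~\ref{thm:bits} remain to be found. It would also be useful to know which sparsity assumptions on the mechanism allow the rule and the structure to be identified together.

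\begin{thebibliography}{99}

\bibitem{battiston} F. Battiston et al., Networks beyond pairwise interactions: structure and dynamics, Phys. Rep. \textbf{874}, 1 (2020).

\bibitem{bick} C. Bick, E. Gross, H. A. Harrington and M. T. Schaub, What are higher-order networks?, SIAM Rev. \textbf{65}, 686 (2023).

\bibitem{iacopini} I. Iacopini, G. Petri, A. Barrat and V. Latora, Simplicial models of social contagion, Nat. Commun. \textbf{10}, 2485 (2019).

\bibitem{neuhauser2020} L. Neuh\"auser, A. Mellor and R. Lambiotte, Multibody interactions and nonlinear consensus dynamics on networked systems, Phys. Rev. E \textbf{101}, 032310 (2020).

\bibitem{peixoto} T. P. Peixoto et al., Graphs are maximally expressive for higher-order interactions, preprint (2026).

\bibitem{llabres} J. Llabr\'es, R. Toral, M. San Miguel and F. V\'azquez, Reducibility of higher-order to pairwise interactions: social impact models on hypergraphs, arXiv:2601.05169 (2026).

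\bibitem{neuhauser} L. Neuh\"auser, M. Scholkemper, F. Tudisco and M. T. Schaub, Learning the effective order of a hypergraph dynamical system, Sci. Adv. \textbf{10}, eadh4053 (2024).

\bibitem{rommens} C. Rommens, P. Traversa, G. Ferraz de Arruda and Y. Moreno, Beyond expressiveness in pairwise and higher-order models, arXiv:2609.26031 (2026).

\bibitem{perezreche} F. J. P\'erez-Reche, Higher-order interactions in complex systems: mechanisms, behaviour, representation and reducibility, arXiv:2609.20142 (2026).

\bibitem{arenas} A. Arenas, F. Battiston and A. Gabrielli, When higher-order interactions matter: reducibility, parsimony, and microscopic organization, arXiv:2609.20039 (2026).

\bibitem{muslim} R. Muslim, Exact moment equivalence and structural nonidentifiability in nonlinear epidemics, arXiv:2608.04943 (2026).

\bibitem{mouyebe} M. R. Mouyebe and A. M. Bloch, Structural visibility in dynamical systems on hypergraphs: a pattern formation perspective, arXiv:2607.00256 (2026).

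\bibitem{cozzo} E. Cozzo, Neither graphs nor hypergraphs: structural moments of higher-order interactions determine stochastic social-impact dynamics, arXiv:2611.24252 (2026).

\bibitem{delsarte} P. Delsarte, Hahn polynomials, discrete harmonics, and $t$-designs, SIAM J. Appl. Math. \textbf{34}, 157 (1978).

\bibitem{filmus} Y. Filmus, An orthogonal basis for functions over a slice of the Boolean hypercube, Electron. J. Combin. \textbf{23}, P1.23 (2016).

\bibitem{filmusmossel} Y. Filmus and E. Mossel, Harmonicity and invariance on slices of the Boolean cube, Probab. Theory Relat. Fields \textbf{175}, 721 (2019).

\bibitem{qvoter} C. Castellano, M. A. Mu\~noz and R. Pastor-Satorras, Nonlinear $q$-voter model, Phys. Rev. E \textbf{80}, 041129 (2009).

\bibitem{graver} J. E. Graver and W. B. Jurkat, The module structure of integral designs, J. Combin. Theory Ser. A \textbf{15}, 75 (1973).

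\bibitem{frechet} M. Fr\'echet, Une d\'efinition fonctionnelle des polynomes, Nouv. Ann. Math. (4) \textbf{9}, 145 (1909).

\bibitem{pisier} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. V, \'Ecole Polytechnique.

\bibitem{littlewood} J. E. Littlewood, On bounded bilinear forms in an infinite number of variables, Q. J. Math. \textbf{1}, 164 (1930).

\bibitem{odonnell} R. O'Donnell, \emph{Analysis of Boolean Functions} (Cambridge University Press, 2014).

\bibitem{schrijver} A. Schrijver, New code upper bounds from the Terwilliger algebra and semidefinite programming, IEEE Trans. Inf. Theory \textbf{51}, 2859 (2005).

\bibitem{schuett} C. Sch\"utt, Entropy numbers of diagonal operators between symmetric Banach spaces, J. Approx. Theory \textbf{40}, 121 (1984).

\bibitem{carlson} C. Carlson, A. Kolla, N. Srivastava and L. Trevisan, Optimal lower bounds for sketching graph cuts, Proc. SODA (2019), arXiv:1712.10261.

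\end{thebibliography}

\end{document}
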